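\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage[a4paper, total={5.5in, 8.5in}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}
\renewcommand*{\theobservation}{\Alph{observation}}
\newtheorem{question}{Question}
\newcommand{\spn}{\mathit{span}}

\begin{document}
\title{On trees whose stab number and exact stab number differ}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is a \emph{$k$-SRIG} if it is the intersection graph of axis-parallel rectangles each of which meets at least one of $k$ horizontal lines. It is a \emph{$k$-ESRIG} if ``at least one'' can be replaced by ``exactly one''. By analysing nested regions of the plane, Chakraborty and Francis proved that for every $k\geq 10$ some tree is a $k$-SRIG and not a $k$-ESRIG. We give a short proof that rests on counting points on vertical lines. It works for every $k\geq 4$, which is the largest possible range. The same counting also gives short proofs of their theorems that asteroidal subgraphs are not the only obstructions to being a $k$-SRIG.
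\end{abstract}

\section{Introduction}

A \emph{$k$-stabbed representation} of a graph $G$ consists of $k$ horizontal lines, the \emph{stab lines}, and a closed axis-parallel rectangle $r_v$ for each vertex $v$. Every rectangle must meet a stab line, and the rectangles of two distinct vertices must meet precisely when the vertices are adjacent. The representation is \emph{exact} if no rectangle meets two stab lines. We call $G$ a \emph{$k$-SRIG} if it has a $k$-stabbed representation, and a \emph{$k$-ESRIG} if it has an exact one. The least such values of $k$ are the \emph{stab number} $stab(G)$ and the \emph{exact stab number} $estab(G)$.

\subsection{Motivation and related work}

These notions are due to Chakraborty and Francis~\cite{cf}, and the case of two stab lines was studied further in~\cite{cdfs}. For $k\leq 3$, every $k$-SRIG is a $k$-ESRIG~\cite[Theorem~2]{cf}. The graph $K_{4,4}$ separates the two classes for $k\geq 4$, but it does so by having no exact representation at all. Trees always have one, so for them the question is whether exactness can cost additional stab lines. The paper~\cite{cf} culminates in the answer: for each $k\geq 10$, some tree is a $k$-SRIG and not a $k$-ESRIG~\cite[Theorem~36]{cf}. The proof, which is the only one we know of, runs rectilinear curves through the rectangles and repeatedly subdivides the regions that they bound~\cite[Sections~6.2 and~6.3]{cf}.

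We keep three ideas from~\cite{cf}. The first is that seven large branches force a vertex onto the top or bottom stab line; this is shown there with curves, for exact representations of a particular family of trees (Lemma~34). The second is to pin two nearby parts of a tree to opposite stab lines. The third is the staircase arrangement of rectangles in the proofs of Theorems~10, 19 and~20, which is our Lemma~\ref{lem:stairs}. Counting along a vertical line is used in~\cite[Theorem~6]{cf}, following Suderman~\cite{suderman}, to bound pathwidth, and our Lemma~\ref{lem:three} adapts the classical three-branch lower bound for the pathwidth of a tree (see~\cite{est}). Keeping a root on an outer line is a standard device in layered drawings of trees~\cite{bb,suderman}.

\subsection{Contributions and organization of the paper}

We prove the separation theorem for every $k\geq 4$ (Theorem~\ref{thm:main}), without using any result of~\cite{cf}. Two changes make the proof short. First, our trees are forced to meet many stab lines \emph{at a single $x$-coordinate}. The barriers that confine other rectangles are therefore vertical lines, and no curves or regions are needed. Second, we choose between the top and the bottom stab line by using only the fact that the subdivided claw is not an interval graph.

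Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:basic} contains three lemmas, and Section~\ref{sec:main} proves the theorem. Section~\ref{sec:ast}, which is not needed for that proof, derives from the same lemmas the other two results for which the regions of~\cite{cf} were developed. We do not revisit the remaining results of~\cite{cf}, which make no use of regions.

\section{Preliminaries}\label{sec:prelim}

All subgraphs are induced. Two subgraphs are \emph{neighbour-disjoint} if they share no vertex and no edge joins them. Let $v$ be a vertex of a connected graph $G$. Connected subgraphs $A_1,\ldots,A_n$ are \emph{arms at $v$} if they lie in different components of $G-v$ and contain no neighbour of $v$. To \emph{hang} a rooted tree on a vertex is to join its root to that vertex by an edge.

Fix a $k$-stabbed representation, with stab lines $\ell_1,\ldots,\ell_k$ from bottom to top. A vertex is \emph{on} the stab lines that its rectangle meets. A subgraph $H$ \emph{covers} the points in the union of its rectangles, and $\spn(H)$ is the projection of this union on the $x$-axis. \emph{Column $t$} is the set of $k$ points in which the line $x=t$ meets the stab lines. The following facts are immediate, and we use them freely.

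\begin{observation}\label{obs:basic}
If $H$ is connected, then $\spn(H)$ is an interval, $H$ covers a point of column $t$ for each $t\in\spn(H)$, and the stab lines met by $H$ are consecutive. Neighbour-disjoint subgraphs cover no common point. The vertices on any one stab line induce an interval graph.
\end{observation}

A graph is \emph{$m$-thick} if in each of its stabbed representations, with any number of stab lines, it covers at least $m$ points of some column. A single vertex is $1$-thick, and a graph with an $m$-thick subgraph is $m$-thick.

A representation of a rooted tree is \emph{$m$-grounded} if its stab lines are $y=1,\ldots,y=m$, its rectangles lie in the strip $1\leq y\leq m$, and the root is on $y=1$. We allow degenerate rectangles. This is harmless, since a small enough enlargement of all rectangles changes no intersection among them or with the stab lines.

\section{Basic results}\label{sec:basic}

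\begin{lemma}\label{lem:three}
In a stabbed representation of a connected graph $G$, suppose that each of three arms at a vertex $v$ covers at least $m$ points of some column. Then $G$ covers at least $m+1$ points of some column. In particular, three $m$-thick arms at a vertex make $G$ an $(m+1)$-thick graph.
\end{lemma}
\begin{proof}
Let the arm $A_i$ cover $m$ points of column $t_i$, where $t_1\leq t_2\leq t_3$. The vertex $v$ and the components of $G-v$ containing $A_1$ and $A_3$ form a connected subgraph that is neighbour-disjoint from $A_2$. Its span contains $t_2$, so it covers a further point of column $t_2$.
\end{proof}

\begin{lemma}\label{lem:seven}
Let $k\geq 2$, and let a connected graph $G$ have seven $(k-1)$-thick arms at a vertex $v$. In any $k$-stabbed representation of $G$, the vertex $v$ is on just one stab line, and this line is $\ell_1$ or $\ell_k$. Moreover, one of the seven arms has no vertex on this line and, together with $v$, covers a whole column.
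\end{lemma}
\begin{proof}
Let the arm $A_i$ cover $k-1$ points of column $t_i$. Suppose that three of these numbers, say $t_1\leq t_2\leq t_3$, lie to the right of $\spn(v)$. The components of $G-v$ containing $A_2$ and $A_3$ each contain a neighbour of $v$, so both their spans contain $t_1$. Together with $A_1$ they cover $k+1$ points of column $t_1$, which is impossible. Thus at most two of the $t_i$ lie to the right of $\spn(v)$, and likewise at most two lie to its left.

We may therefore assume that $t_1\leq t_2\leq t_3$ lie in $\spn(v)$. For $i\leq 3$, the arm $A_i$ leaves at most one point of column $t_i$ for $v$. Hence $v$ is on just one stab line $\ell$, and $A_i$ and $v$ together cover all of column $t_i$. As $A_2$ is neighbour-disjoint from $A_1$, $A_3$ and $v$, its span contains neither $t_1$ nor $t_3$. So
\[
\spn(A_2)\subseteq(t_1,t_3)\subseteq\spn(v),
\]
and a vertex of $A_2$ on $\ell$ would be adjacent to $v$. The stab lines met by $A_2$ are thus exactly the $k-1$ lines other than $\ell$. Since they are consecutive, $\ell$ is $\ell_1$ or $\ell_k$.
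\end{proof}

The next lemma supplies all the representations that we need.

\begin{lemma}\label{lem:stairs}
Let $C$ be a tree that is an interval graph. Let $Y$ be obtained by hanging rooted trees, each given with an $m$-grounded representation, on vertices of $C$. Then $Y$ has a representation in the strip $0\leq y\leq m$, with stab lines $y=0,\ldots,y=m$, in which the vertices of $C$ are on $y=0$ only and every other vertex keeps its stab lines. In particular, $Y$ rooted at any vertex of $C$ has an $(m+1)$-grounded representation.
\end{lemma}
\begin{proof}
Represent the vertices $v_1,\ldots,v_n$ of $C$ by intervals $[a_i,b_i]$ of positive length with $a_1<\cdots<a_n$, and take $\epsilon>0$ smaller than every $b_i-a_i$ and every $a_{i+1}-a_i$. Give $v_i$ the rectangle $[a_i,b_i]\times[0,\frac{i}{n+1}]$. Compress the representations of the trees hung on $v_i$ horizontally, place them with disjoint spans in $[a_i,a_i+\epsilon]\times[1,m]$, and extend the rectangles of their roots down to height $\frac{i}{n+1}$. Each extension meets $r_{v_i}$, lies above $r_{v_j}$ for $j<i$, and lies to the left of $r_{v_j}$ for $j>i$. So exactly the required edges are added.
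\end{proof}

\section{Trees that are $k$-SRIG but not $k$-ESRIG}\label{sec:main}

Let $B_1$ be an edge, rooted at one end. Form $B_{m+1}$ from $B_1$ by hanging seven copies of $B_m$ on the other end. Write $B_m^-$ for the tree $B_m$ with its root deleted. By induction, Lemma~\ref{lem:stairs} gives $B_m$ an exact $m$-grounded representation, and Lemma~\ref{lem:three} shows that $B_m^-$ is $m$-thick. So each copy of $B_m$ hung on a vertex provides an $m$-thick arm at that vertex.

Let $S$ be the star $K_{1,3}$ with every edge subdivided once, let $c$ be a leaf of $S$, and let $d$ be the neighbour of $c$. By Lemma~\ref{lem:three}, $S$ is $2$-thick, so it is not an interval graph. The caterpillar $S-c$ is an interval graph. For a given $k\geq 4$, define two trees.
\begin{itemize}
\item $X$ is $S$ with seven copies of $B_{k-2}$ hung on each vertex other than $c$. Its root is $c$.
\item $T$ is a star $K_{1,7}$, with centre $z$, with seven copies of $X$ hung on each leaf.
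\end{itemize}
By Lemma~\ref{lem:three}, the trees $X-c$ and $X$ are $(k-1)$-thick.

\begin{theorem}\label{thm:main}
For every $k\geq 4$, the tree $T$ is a $k$-SRIG but not a $k$-ESRIG. In fact, every $k$-stabbed representation of $T$ has a rectangle that meets all of $\ell_2,\ldots,\ell_{k-1}$.
\end{theorem}
\begin{proof}
Regard $X$ as $S-c$ with copies of $B_{k-2}$ and the one-vertex tree $c$ hung on it, and give $c$ the rectangle $[0,1]\times[1,k-2]$. Lemma~\ref{lem:stairs} yields a representation of $X$ with $c$ on the top stab line. Turning it upside down gives a $(k-1)$-grounded representation of $X$. A second use of Lemma~\ref{lem:stairs}, with $C=K_{1,7}$, shows that $T$ is a $k$-SRIG (see Figure~\ref{fig:T}).

Now take any $k$-stabbed representation of $T$. Choosing one copy of $X$ at each leaf of the star gives seven $(k-1)$-thick arms at $z$. By Lemma~\ref{lem:seven} and symmetry, we may assume that $z$ is on $\ell_1$ only and that some copy of $X$ has no vertex on $\ell_1$. Let $u$ be the leaf on which this copy is hung. The seven copies of $X-c$ at $u$ are $(k-1)$-thick arms, so $u$ is on $\ell_1$ only or on $\ell_k$ only. As $u$ is adjacent to $z$, it is on $\ell_1$ only. From now on, $X$, $S$, $c$ and $d$ refer to the chosen copy. Since $c$ is adjacent to $u$ and is not on $\ell_1$, it is on $\ell_2$.

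The lines $\ell_2,\ldots,\ell_k$ give a $(k-1)$-stabbed representation of $X$, and $X$ has seven $(k-2)$-thick arms at every vertex of $S-c$. By Lemma~\ref{lem:seven}, each of these vertices is on $\ell_2$ only or on $\ell_k$ only. Because $k\geq 4$, these two lines are not consecutive, so all vertices of the connected graph $S-c$ are on the same one. It is not $\ell_2$, for then all of $S$ would be on $\ell_2$ and $S$ would be an interval graph. Hence $d$ is on $\ell_k$ only. The path $ucd$ meets $\ell_1$ and $\ell_k$, and therefore every stab line. It follows that $c$ is on all of $\ell_2,\ldots,\ell_{k-1}$. These are at least two lines, so the representation is not exact.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.9cm,y=0.75cm]
\foreach \a in {0.5,2.5,6,8}{
  \filldraw[fill=gray!25] (\a,0.85) rectangle (\a+1.5,3.5);
  \node at (\a+0.75,2) {$B_{k-2}$};}
\filldraw[fill=gray!25] (0.3,3.5) rectangle (9.7,4.1);
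\node[above] at (5,4.1) {$S-c$};
\draw[thick] (4.7,0.5) rectangle (5.3,3.5);
\node at (5,2) {$c$};
\draw[thick] (0,-0.1) rectangle (10,0.5);
\node at (5,0.25) {$u$};
\draw[dashed] (-0.4,0) node[left] {$\ell_1$} -- (10.4,0);
\draw[dashed] (-0.4,1) node[left] {$\ell_2$} -- (10.4,1);
\draw[dashed] (-0.4,3) node[left] {$\ell_{k-1}$} -- (10.4,3);
\draw[dashed] (-0.4,4) node[left] {$\ell_k$} -- (10.4,4);
\end{tikzpicture}
\caption{A sketch of one copy of $X$, hung on a leaf $u$ of the star. Each shaded box stands for the rectangles of a subtree.}\label{fig:T}
\end{figure}

\section{Obstructions other than asteroidal subgraphs}\label{sec:ast}

Three pairwise neighbour-disjoint connected subgraphs are \emph{asteroidal} if every two of them are joined by a path that is neighbour-disjoint from the third. A graph is \emph{asteroidal-(non-$m$-ESRIG)-free} if, among any three asteroidal subgraphs, at least one is an $m$-ESRIG (and hence an $m$-SRIG). We now reprove Theorems~23 and~24 of~\cite{cf}.

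\begin{observation}\label{obs:free}
Suppose that the neighbours of a vertex $z$ lie in different components of $G-z$, and that deleting $z$ and its neighbours leaves only components that are $m$-ESRIGs. Then $G$ is asteroidal-(non-$m$-ESRIG)-free.
\end{observation}
\begin{proof}
A connected subgraph that is not an $m$-ESRIG contains $z$ or a neighbour of $z$. If three such subgraphs are pairwise neighbour-disjoint, then none contains $z$, so they lie in different components of $G-z$. Any path joining two of them passes through $z$, which has a neighbour in the third.
\end{proof}

\begin{theorem}[\cite{cf}]
Some asteroidal-(non-$2$-ESRIG)-free block graph is not a $3$-SRIG.
\end{theorem}
\begin{proof}
Let $Z$ be a vertex $b$ on which we hang two copies of $B_2$ and one copy of $S$, rooted at $c$. It is a $2$-ESRIG by Lemma~\ref{lem:stairs}, with $C$ consisting of $b$, $c$ and the root edges of the two copies of $B_2$. Form $Z^+$ by adding a vertex $u$ adjacent to $c$ and $d$; this is a variant of the graph $H$ used in~\cite{cf}. Then $S-c$ and $u$ induce a copy of $S$, which is a third $2$-thick arm at $b$. So $Z^+$ is $3$-thick. Let $G$ consist of seven copies of $Z^+$ and a vertex $z$ adjacent to the seven copies of $u$. Its blocks are edges and triangles, and Observation~\ref{obs:free} applies with $m=2$.

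Suppose that $G$ has a $3$-stabbed representation. The copies of $Z$ are $2$-thick arms at $z$, so by Lemma~\ref{lem:seven} we may assume that one of them has no vertex on $\ell_1$. Its vertex $u$ is on $\ell_1$ only, since two lines cannot stab $Z^+$. Hence $c$ and $d$ are on $\ell_2$. Not all of $S$ is on $\ell_2$, so some edge of $S-c$ has one end on $\ell_2$ and the other on $\ell_3$. Now discard $\ell_1$. Each of the three arms $S-c$, $B_2^-$, $B_2^-$ at $b$ covers both points of some column, contradicting Lemma~\ref{lem:three} for $Z$.
\end{proof}

\begin{theorem}[\cite{cf}]
For every $k\geq 4$, some asteroidal-(non-$(k-1)$-ESRIG)-free tree is not a $k$-SRIG.
\end{theorem}
\begin{proof}
Let $W$ be a path $q_0q_1\ldots q_{k-2}$, rooted at $q_{k-2}$, with two copies of $B_{k-2}$ hung on $q_0$. Let $C$ consist of $q_0$, $q_1$ and the root edges of these two copies. The trees hung on the caterpillar $C$ are copies of $B_{k-3}$ and the path $q_2\ldots q_{k-2}$, which we draw as a vertical stack with $q_{j+1}$ on $y=j$ only. Applying Lemma~\ref{lem:stairs} and turning the result upside down gives an exact $(k-2)$-grounded representation of $W$. Form $X'$ by identifying the root of $W$ with the root $c$ of $X$, and form $T'$ from $T$ by replacing every $X$ with $X'$. By Lemma~\ref{lem:stairs} with $C=S-c$, the tree $X'$ is a $(k-1)$-ESRIG. So Observation~\ref{obs:free} applies to $T'$ with $m=k-1$.

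Suppose that $T'$ has a $k$-stabbed representation. Follow the proof of Theorem~\ref{thm:main}, with copies of $X'$ as the arms at $z$. Up to symmetry, it yields a copy of $X'$ with no vertex on $\ell_1$, in which $S-c$ is on $\ell_k$ and $c$ is on $\ell_2,\ldots,\ell_{k-1}$. Keep only this copy and discard $\ell_1$.

Let $a,a'$ be the leaves of $S$ other than $c$. By Lemma~\ref{lem:seven}, $a$ and one of its arms $B_{k-2}^-$ cover a whole column $t\in\spn(a)$. Define $t'$ likewise for $a'$, and assume that $t\leq t'$. The union of $W$ and the path from $c$ to $a'$ is connected and is neighbour-disjoint from $a$ and its arm, so its span contains $t'$ but not $t$. Hence $\spn(W)$ lies to the right of $t$, and symmetrically to the left of $t'$. The path from $a$ to $a'$ covers $\ell_k$ between $t$ and $t'$ and is neighbour-disjoint from $W$. So $W$ has no vertex on $\ell_k$, and is stabbed by $\ell_2,\ldots,\ell_{k-1}$. With respect to these $k-2$ lines, each of the three arms $\{c\}$, $B_{k-2}^-$, $B_{k-2}^-$ at $q_0$ covers a whole column. This contradicts Lemma~\ref{lem:three} for $W$.
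\end{proof}

\section{Conclusions}

Together with the equality of the two classes for $k\leq 3$~\cite[Theorem~2]{cf}, Theorem~\ref{thm:main} shows that some tree is a $k$-SRIG and not a $k$-ESRIG if and only if $k\geq 4$. Lemma~\ref{lem:seven} applies only when there is no stab line to spare, so our argument does not show how far apart the two parameters can be. In particular, it does not settle the following part of a question from~\cite{cf}.

\begin{question}
Is $estab(T)-stab(T)$ bounded as $T$ ranges over all trees?
\end{question}

\end{document}
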